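# Optimal exponents in Schinzel's conjecture on one-parameter subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $(\xi^{a_1},\dots,\xi^{a_n})$, with $\xi$ not a root of unity, lies on a component of codimension $k\ge2$ of a subvariety of $\mathbb G_m^n$ defined by integer polynomials of degree $D$ and logarithmic length $h$. We show that the $a_i$ satisfy a nontrivial integer linear relation of size
$$\ll knD\big(n^9(h+n)\log^3(nD)\big)^{1/(k-1)}.$$
The exponents of $D$ and $h$ are optimal, and the dependence on $n$ is polynomial. For $k=2$, removing the factor $\log^3 D$ is equivalent to Lehmer's conjecture.

## 1. Introduction

Write $|\cdot|$ for the Euclidean norm. For $a\in\mathbb Z^n\setminus\{0\}$ put $u^a=(u^{a_1},\dots,u^{a_n})$ and
$$\lambda(a)=\min\{|b| : b\in\mathbb Z^n\setminus\{0\},\ \langle a,b\rangle=0\}.$$
Call an algebraic number *non-torsion* if it is neither zero nor a root of unity.

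Let $F_1,\dots,F_s\in\mathbb Z[x_1,\dots,x_n]$ have total degree at most $D$ and satisfy $\log\|F_i\|_1\le h$. (Laurent polynomials are first multiplied by monomials.) Suppose that $\xi$ is non-torsion and that $\xi^a$ lies on a component of codimension $k\ge2$ of their zero set in $\mathbb G_m^n$.

### Previous results

Schinzel conjectured in 1965 that $\lambda(a)$ is bounded in terms of the $F_i$. This was proved by Bombieri and Zannier [Sc, Appendix], and again by Bombieri, Masser and Zannier [BMZ]. A theorem of Amoroso, Sombra and Zannier [ASZ, Theorem 2.3] implies $\lambda(a)\ll_{n,D,\varepsilon}(1+h)^{1+\varepsilon}$ when the component contains no positive-dimensional coset through $\xi^a$.

The only explicit bound I know, and the best general one, is due to Amoroso, Andriamandratomanana and Simon [AAS, Théorème 1.2]:
$$\lambda(a)\le(4n)^{17n}\,\tilde h\,D^{k-1}\big(\log(\tilde hD^k)\big)^{2n},\qquad \tilde h=h+(n+13)\log(n+1)D. \tag{1}$$

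### New results

A *variety* will mean a closed subset of $\mathbb G_m^n$ defined and irreducible over $\mathbb Q$. Components over $\overline{\mathbb Q}$ are called *geometric*. A *coset* is a translate of a subtorus.

A variety $W$ has *type* $(k,D,h)$ if there is a chain of varieties
$$\mathbb G_m^n=W_0\supsetneq W_1\supsetneq\dots\supsetneq W_k=W$$
in which $W_i$ is a component of $W_{i-1}\cap\{F_i=0\}$, for some $F_i\in\mathbb Z[x]$ with $\deg F_i\le D$ and $\log\|F_i\|_1\le h$. In the situation above, the component of codimension $k$, taken with its conjugates, has this type. Indeed, as long as $W_{i-1}\ne W$, one of the equations does not vanish on $W_{i-1}$.

Let $m$ denote the logarithmic Mahler measure. Thus $m(\beta)=\deg(\beta)\operatorname{ht}(\beta)$, where $\operatorname{ht}$ is the Weil height. Put
$$L(X)=\sup\{1/m(\beta):\ \beta\text{ non-torsion},\ \deg\beta\le e^X\}.$$
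Lehmer's conjecture says that $L$ is bounded. Dobrowolski's theorem [Do] gives $L(X)\ll(X/\log X)^3$. Voutier's bound $m(\beta)>2/\log^3(3d)$ in degree $d\geq2$ [Vo] gives
$$1<L(X)\le X^3\qquad(X\ge5). \tag{2}$$

Below, $c$ denotes effectively computable absolute constants, which I have not evaluated.

**Theorem 1.** *Let $W$ have type $(k,D,h)$ with $k\ge2$, and let $\xi^a\in W$ with $\xi$ non-torsion and $a\ne0$. Put*
$$H=h+n,\qquad B=nDH^{1/(k-1)}.$$
*Then*
$$\lambda(a)\le4kB\,L(X)^{1/(k-1)}$$
*holds both for* **(i)** $X=500\,n\log B$ *and for* **(ii)** $X=c\,n^3\log(nD)$.

In Schinzel's original case $k=2$ we obtain
$$\lambda(a)\le10^9\,n^4\,DH\log^3(nDH)\qquad\text{and}\qquad\lambda(a)\le c\,n^{10}\,DH\log^3(nD).$$

The explicit bound (i) is smaller than (1) for all values of the parameters. Theorem 1 improves (1) in four ways:

- The factor $(4n)^{17n}$ becomes a polynomial in $n$.
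- The exponent of $D$ drops from $k$ (counting the $D$ inside $\tilde h$) to $1$.
- The exponent of $h$ drops from $1$ to $1/(k-1)$.
- In (ii), no logarithm of $h$ remains.

Part (ii) rests on a further power saving, available unless $W$ consists of cosets.

**Theorem 2.** *In the situation of Theorem 1, suppose that the geometric components of $W$ are not cosets. Then*
$$\lambda(a)^{k-2/3}\le(nD)^{cn^2}H\log^3H.$$

Theorem 1 is sharp in the following sense.

**Theorem 3.** **(a)** *For all $n\ge k\ge2$ and $D\ge1$ there are examples with arbitrarily large $h$ and $\lambda(a)\ge Dh^{1/(k-1)}$.*

**(b)** *For all $n\ge2$ and every non-torsion $\xi$ of degree $d$, there are examples with $k=2$, $D=9\lfloor\sqrt d\rfloor$ and $\lambda(a)\ge DH/(82\,m(\xi))$.*

By Theorems 1 and 3(b), for any fixed $n\ge2$, a bound $\lambda(a)\ll_nDH$ in codimension 2 is equivalent to Lehmer's conjecture.

### Method

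As in [AAS], we compare an arithmetic Bézout inequality with a Dobrowolski-type bound on a hypersurface of a subtorus. This strategy comes from Checcoli, Veneziano and Viada [CVV], whose elliptic bounds also have exponents inversely proportional to $k-1$. We use toric mixed heights and a flag built from the dual lattice, so that the factors exponential in $n$ cancel.

For Theorem 2 we improve on Bézout's bound using the gcd theorem of Corvaja and Zannier. Its relevance to intersections of curves with subgroups is noted in [CZ, Appendix].

## 2. Tools

### Lattices

Let $\Lambda$ be a lattice of rank $r$, with dual $\Lambda^*$ and successive minima $\lambda_i(\Lambda)$.

- **(L1)** $\lambda_1(\Lambda)\le\sqrt r\,(\det\Lambda)^{1/r}$ (Minkowski).
- **(L2)** $\lambda_1(\Lambda)\lambda_r(\Lambda^*)\le r$ [Ba].
- **(L3)** $\Lambda$ has a basis with $\prod|b_i|\le r^r\det\Lambda$ [LLS].

### Mixed degrees and heights

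A lattice polytope defines a nef line bundle, with canonical metrics, on a suitable toric compactification of $\mathbb G_m^n$. Let $Z$ be a variety and $\Xi$ a list of polytopes. We write $\deg(Z;\Xi)$ for the mixed degree of the closure of $Z$ when $\Xi$ has $\dim Z$ entries. We write $\hat h(Z;\Xi)$ for its mixed height when $\Xi$ has $\dim Z+1$ entries. The mixed volume is normalized by $\mathrm{MV}(\Delta,\dots,\Delta)=n!\operatorname{vol}\Delta$.

We use the following standard facts. See [Ma], [BPS], [MS], and also [Gu] for (H4).

**(H1)** Both quantities are nonnegative, symmetric and Minkowski-multilinear, so they extend to rational polytopes. We have $\deg(\mathbb G_m^n;\Xi)=\mathrm{MV}(\Xi)$ and $\hat h(\mathbb G_m^n;\Xi)=0$.

**(H2)** If a homomorphism of tori $\varphi$ is generically finite of degree $\delta$ on $Z$, then $\hat h(Z;\varphi^*\Xi)=\delta\,\hat h(\overline{\varphi(Z)};\Xi)$, and likewise for degrees. In particular, if $Z$ lies in a subtorus $T$, both quantities can be computed in $T$, using the images of the polytopes in the character space of $T$.

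**(H3)** Let $F\in\mathbb Z[x^{\pm1}]$ have its exponents in $\Delta$ and not vanish identically on $Z$. For each component $Z'$ of $Z\cap\{F=0\}$,
$$\deg(Z';\Xi)\le\deg(Z;\Delta,\Xi),\qquad \hat h(Z';\Xi)\le\hat h(Z;\Delta,\Xi)+\log\|F\|_1\deg(Z;\Xi).$$

**(H4)** If $Z$ is the hypersurface defined by an irreducible $P\in\mathbb Z[x^{\pm1}]$ with Newton polytope $\Delta_P$, then $\deg(Z;\Xi)=\mathrm{MV}(\Delta_P,\Xi)$ and $\hat h(Z;\Xi)=\mathrm{MV}(\Xi)\,m(P)$.

Let $\Sigma$ be the standard simplex, and let $\Sigma^{[j]}$ denote $j$ copies of it. The usual degree of $Z$ is $\deg(Z;\Sigma^{[\dim Z]})$. Applying (H3) along the chain shows that a variety $W$ of type $(k,D,h)$ satisfies
$$\deg(W;\Xi)\le D^k\,\mathrm{MV}(\Sigma^{[k]},\Xi),\qquad\hat h(W;\Xi)\le khD^{k-1}\,\mathrm{MV}(\Sigma^{[k-1]},\Xi). \tag{3}$$

For linearly independent $u_1,\dots,u_{n-j}$, let $\pi$ be the orthogonal projection along their span. Then
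$$\mathrm{MV}(\Delta^{[j]},[0,u_1],\dots,[0,u_{n-j}])=j!\operatorname{vol}_j(\pi\Delta)\,|u_1\wedge\dots\wedge u_{n-j}|. \tag{4}$$
Since $\Sigma$ has diameter $\sqrt2$, we have $\operatorname{vol}_j(\pi\Sigma)\le2^{j/2}$.

### Three further theorems

**Lawton [La].** For $P\neq0$, we have $m\big(P(u,u^q,\dots,u^{q^{t-1}})\big)\to m(P)$ as $q\to\infty$.

**Seidenberg [Se].** A derivation of a Noetherian domain containing $\mathbb Q$ preserves its integral closure.

**Corvaja–Zannier [CZ, Corollary 2.3].** Let $u,v$ be nonconstant, multiplicatively independent functions on a smooth complete complex curve of genus $g$. Suppose all their zeros and poles lie in a finite set $\mathcal S$, and put $\chi=2g-2+\#\mathcal S$. Then $1-u$ and $1-v$ have at most $3\sqrt[3]2\,(\chi\deg u\deg v)^{1/3}$ common zeros outside $\mathcal S$.

## 3. A lower bound for the Mahler measure

Amoroso and David [AD] proved Dobrowolski-type bounds in several variables. We need an explicit version in terms of $L$. We obtain it by a Kronecker substitution, in the spirit of Boyd and Lawton.

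**Lemma 4.** *Let $n\ge2$, $A\ge2n$ and $X=20n\log A$. Let $P\in\mathbb Z[y_1,\dots,y_t]$, with $t\le n$, be irreducible, with partial degrees $d_i$ satisfying $\prod\max(1,d_i)\le A^n$. Suppose that for some $w\in\mathbb Z^t$ the Laurent polynomial $P(u^w)$ is nonzero and has a non-torsion root. Then*
$$m(P)\ge\frac1{2L(X)}.$$

*Proof.* After discarding unused variables and renumbering, we may assume $d_1\ge\dots\ge d_t\ge1$. Note that $55\le X\le A^3$.

Let $q_i$ be the least power of the $i$-th prime that exceeds $2nX^3d_i^2$. That prime is at most $n^2$, so $q_i\le A^{12}d_i^2/4$. Put $Q=\prod q_i$ and $N=\prod(d_i+1)$. Then $NQ\le A^{15n}$. Let $s$ be the least integer greater than $XN+1$, and put
$$\kappa_i=Q/q_i\quad(i<t),\qquad\kappa_t=Q/q_t+sQ,\qquad p(u)=P(u^\kappa).$$
Then $\deg p\le Q+sQd_t\le2XNQA^n\le e^X$.

Reducing modulo each $q_i$ shows that the integers $\sum\kappa_i\nu_i$, for $0\le\nu_i<q_i$, are distinct. So the substitution $y=u^\kappa$ causes no cancellation in a polynomial whose degree in each $y_i$ is less than $q_i$.

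*Step 1: an upper bound for $m(p)$.* Let $f\in\mathbb C[y]$ have degree at most $d$, and let $|z|=1$. Factoring $f$ and using $|z^q-\gamma^q|\le2\max(1,|\gamma|)^q$ gives
$$\frac1q\sum_{\zeta^q=1}\log|f(\zeta z)|\le m(f)+\frac{d\log2}{q}.$$
The map $\zeta\mapsto\zeta^\kappa$ identifies the group of $Q$-th roots of unity with the product of the groups of $q_i$-th roots of unity. Applying the inequality to each variable in turn therefore bounds $Q^{-1}\sum_{\zeta^Q=1}\log|p(\zeta u)|$ for $|u|=1$. Integrating over $u$ and using (2), we get
$$m(p)\le m(P)+\sum_i\frac{d_i}{q_i}\le m(P)+\frac1{2X^3}\le m(P)+\frac1{2L(X)}.$$
It remains to show that $p$ has a non-torsion root, since then $m(p)\ge1/L(X)$.

*Step 2: $p$ has more than $XQ$ distinct nonzero roots.* It has a term of degree at most $Q$ and a term of degree at least $sQ$. So it has more than $XNQ$ nonzero roots, counted with multiplicity. It has at most $N$ terms, so by Vandermonde's determinant each multiplicity is less than $N$.

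*Step 3: at most $XQ$ of them are roots of unity.* Let $\ell\le X^2$ be prime. If $P(y)$ divided $P(y^\ell)$, the finite set of nonzero roots of $P(u^w)$ would be stable under $u\mapsto u^\ell$, contrary to the hypothesis. Hence
$$R_\ell=\operatorname{Res}_{y_t}\big(P(y),P(y^\ell)\big)\ne0.$$
Its degree in $y_i$ is at most $2\ell d_id_t\le2X^2d_i^2<q_i$. Thus $R_\ell(u^{\kappa_1},\dots,u^{\kappa_{t-1}})$ is nonzero, and its degree is at most $Q/X$.

Let $\zeta$ be a root of unity with $p(\zeta)=0$. There are at least $X^2/(2\log X)>2X+1$ primes up to $X^2$. If all of them divided the order of $\zeta$, its degree would exceed $2^{2X}>e^X$. So for one such prime $\ell$, the number $\zeta^\ell$ is conjugate to $\zeta$. Then $p(\zeta^\ell)=0$, and hence $R_\ell(\zeta^{\kappa_1},\dots,\zeta^{\kappa_{t-1}})=0$. This leaves at most $X^2\cdot Q/X=XQ$ possibilities for $\zeta$. ∎

## 4. Proof of Theorem 1(i)

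Put $\lambda=\lambda(a)$, $\alpha=\xi^a$, $T_a=\{u^a:u\in\mathbb G_m\}$ and $\varepsilon=n/\lambda$. Theorems 1 and 2 are trivial when $\lambda\le4knD$. So in Sections 4–6 we assume
$$kD\varepsilon<1/4. \tag{5}$$

Let $F_1$ be the first polynomial in the chain defining $W$. Its exponent vectors differ by at most $\sqrt2D<\lambda$, so $F_1(u^a)\not\equiv0$. In particular $T_a\not\subset W$.

### 4.1 A maximal pair

Consider pairs $(T,Y)$, where $T\supset T_a$ is a subtorus and $Y$ is a variety with
$$\alpha\in Y\subset W\cap T,\qquad\dim Y=\dim T-1.$$
One such pair is $T_a$ together with the set of conjugates of $\alpha$. Fix a pair for which $t=\dim T$ is maximal. It has the following property.

**(M)** *No geometrically irreducible $Z^0\subset W$ of dimension $t$ with $\alpha\in Z^0$ lies in an algebraic subgroup of dimension at most $t+1$.*

Indeed, the characters defining such a subgroup are orthogonal to $a$, because $\xi$ is non-torsion. So its identity component $T'$ contains $T_a$, hence $\alpha$, hence $Z^0$. Since $T_a\not\subset W$, we have $\dim T'=t+1$. Then $T'$ and the union of the conjugates of $Z^0$ contradict maximality.

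Let $\Gamma\subset\mathbb Z^n$ be the lattice of characters trivial on $T$. Its rank is $r=n-t\ge k-1$, and its nonzero vectors have length at least $\lambda$. By (L2),
$$\mu:=\lambda_1(\Gamma^*)\le\lambda_r(\Gamma^*)\le\varepsilon .$$
The cocharacter lattice $\Gamma^\perp\cap\mathbb Z^n$ of $T$ has determinant $\det\Gamma$. We identify the character lattice of $T$ with its dual, which is the orthogonal projection of $\mathbb Z^n$ to $\Gamma^\perp$.

Choose a basis $v_1,\dots,v_t$ of the cocharacter lattice as in (L3). It gives coordinates $x=\prod y_i^{v_i}$ on $T$. Let $P\in\mathbb Z[y_1,\dots,y_t]$ be the irreducible polynomial defining $Y$.

**The cutting procedure.** Let $V$ be a variety with $Y\subset V\subset W$, and let $b_1,\dots,b_r$ be a basis of $\Gamma$. Put $Z_r=V$. For $i=r,\dots,1$, proceed as follows.

- If $x^{b_i}=1$ on $Z_i$, put $Z_{i-1}=Z_i$.
- Otherwise call $i$ *active*, and let $Z_{i-1}$ be a component of $Z_i\cap\{x^{b_i}=1\}$ containing $Y$.

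Then $Y\subset Z_0\subsetneq T$, so $Z_0=Y$. Counting dimensions, exactly $\operatorname{codim}V-1$ indices are inactive.

### 4.2 The upper bound

**Proposition 5.** $\ m(P)\le k^kHD^{k-1}\mu\,\varepsilon^{k-2}$.

*Proof.* Take independent vectors realizing the successive minima of $\Gamma^*$. Choose a basis $c_1,\dots,c_r$ of $\Gamma^*$ spanning the same flag of subspaces. Let $\varepsilon_i$ be the distance from $c_i$ to the span of $c_1,\dots,c_{i-1}$. Then
$$\varepsilon_1=\mu,\qquad\varepsilon_i\le\varepsilon,\qquad\prod_i\varepsilon_i=1/\det\Gamma.$$
Let $b_1,\dots,b_r$ be the dual basis of $\Gamma$, and let $b_i'$ be the component of $b_i$ orthogonal to $b_{i+1},\dots,b_r$. The $b_i'$ are rational and pairwise orthogonal, and $|b_i'|=1/\varepsilon_i$. Put $I_i=[0,b_i']$.

Apply the cutting procedure to $W$ with this basis, and let $J$ be the set of active indices. Each $Z_i$ lies in the subtorus $\{x^{b_{i+1}}=\dots=x^{b_r}=1\}$. So $1\notin J$, by (M). There are $k-1$ inactive indices, and therefore
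$$\eta:=\prod_{i\notin J}\varepsilon_i\le\mu\,\varepsilon^{k-2}.$$

Let $v_1^*,\dots,v_t^*\in\Gamma^\perp$ be the basis dual to $v_1,\dots,v_t$, and let $\Theta$ be the list of segments $[0,v_i^*]$. By (H2) and (H4), $m(P)=\hat h(Y;\Theta)$.

By (H2), on $Z_j$ the segment $[0,b_j]$ may be replaced by $I_j$. Applying (H3) to $x^{b_j}-1$ for each $j\in J$ gives
$$m(P)\le\hat h\big(W;\Theta,(I_l)_{l\in J}\big)+\log2\sum_{j\in J}\deg\big(W;\Theta,(I_l)_{l\in J\setminus\{j\}}\big).$$

The wedge product of the $v_i^*$ and the $b_l'$, for $l\in J$, has norm
$$(\det\Gamma)^{-1}\prod_{l\in J}\varepsilon_l^{-1}=\eta.$$
If $b_j'$ is omitted, the norm is $\eta\varepsilon_j$. By the inequality of arithmetic and geometric means, $(k-1)!\,2^{(k-1)/2}\le k^{k-1}$, and so $k!\,2^{k/2}\le\sqrt2\,k^k$. Now (3) and (4) give
$$m(P)\le k^kD^{k-1}\eta\,\big(h+\sqrt2\log2\cdot nD\varepsilon\big)\le k^kD^{k-1}\eta H.\qquad∎$$

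Since $\mu\le\varepsilon=n/\lambda$, Proposition 5 implies
$$\lambda\le kB\,\big(k/m(P)\big)^{1/(k-1)}. \tag{6}$$

### 4.3 The lower bound

**Lemma 6.** *The inequality*
$$m(P)\ge\frac{1}{2L(500n\log E)}$$
*holds with $E=nDH$. If $\lambda>4kB$, it also holds with $E=B$.*

*Proof.* The polynomial $P$ divides the nonzero Laurent polynomial $F_1|_T$. So its partial degrees satisfy $d_i\le\sqrt2D|v_i|$. Applying (L1) to $\Gamma^*$ gives $\det\Gamma\le(\sqrt n/\mu)^r$. Put $A=2n/\mu$. Since $D\mu\le1$, we have $A\geq 2n$ and
$$\prod\max(1,d_i)\le(\sqrt2\,nD)^t(\sqrt n/\mu)^r\le A^n.$$
The restriction of $P$ to $T_a$ is nonzero and vanishes at $\alpha$. By Lemma 4,
$$m(P)\ge\frac{1}{2L(20n\log A)}.$$

Write Proposition 5 as $m(P)\le k^2HD\mu\,(kD\varepsilon)^{k-2}$. We always have $kD\varepsilon<1/4$, and if $\lambda>4kB$ then $kD\varepsilon<H^{-1/(k-1)}/4$. Since $k^24^{2-k}\le4$, in both cases of the lemma we get $m(P)\le8E/A$.

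In both cases we also have $E\ge\max(4,n)$. Using (2) and $\log^3A\le87A^{1/4}$, we obtain
$$A\le16E(20n\log A)^3\le4^{12}E^4A^{1/4}\le E^{16}A^{1/4}.$$
Hence $\log A\le25\log E$. ∎

If $\lambda\le4kB$, Theorem 1 is trivial. Otherwise, (6), Lemma 6 and the inequality $2k\le4^{k-1}$ prove Theorem 1(i). ∎

## 5. Proof of Theorem 2

We keep the notation of §4.1. Write $f\preceq g$ for $f\le(nD)^{cn^2}g$. Lemma 6 and (2) give
$$1\preceq m(P)\log^3H. \tag{7}$$

### 5.1 Equations for $W$

Let $w=n-k$. Consider the sets $\sigma\subset\{1,\dots,n\}$ of size $w+1$ for which the projection of $W$ to the coordinates in $\sigma$ has dimension $w$. For each of them, let $G_\sigma$ be the irreducible integer polynomial defining the closure of that projection.

By (H2), (H4) and (3), we have $\deg G_\sigma\le D^k$ and $m(G_\sigma)\le khD^{k-1}$. Mahler's inequality $\log\|G\|_1\le m(G)+\log2\sum_i\deg_{x_i}G$ then gives
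$$\log\|G_\sigma\|_1\le nD^kH.$$
We need two more properties.

**(E1)** *No nonempty proper subsum of $G_\sigma$ vanishes identically on $W$.*

Such a subsum would be divisible by $G_\sigma$. Comparing degrees, it would be a constant multiple of $G_\sigma$, which is impossible.

**(E2)** *The common zero set of the $G_\sigma$ has dimension $w$.*

Any $w+1$ coordinates contain a minimal subset that is algebraically dependent on $W$. This subset extends to one of our sets $\sigma$, and $G_\sigma$ involves only the variables of the subset. So any $w+1$ coordinates are algebraically dependent on the common zero set.

### 5.2 A height bound

**Proposition 7.** *Either $\lambda^k\preceq H\log^3H$, or $m(P)\det\Gamma\preceq H\deg Y$.*

*Proof.* Let $U\subset\mathbb R^n$ be spanned by the differences $\nu-\nu'$, where $\nu,\nu'$ are exponent vectors of the same $G_\sigma$. Let $\pi_U$ be the orthogonal projection onto $U$. Let $S$ be the subtorus with cocharacter space $U^\perp$. It preserves the common zero set of the $G_\sigma$. By (E2) and connectedness, it preserves each geometric component of $W$.

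Let $Y^0$ be a geometric component of $Y$ through $\alpha$. If a one-dimensional subtorus $S_1\subset S$ did not preserve $Y^0$, then $\overline{S_1Y^0}\subset W\cap S_1T$ would contradict (M). So $S\subset T$, and $S$ preserves $Y$. Hence the Newton polytope $\Delta_P\subset\Gamma^\perp$ lies in a translate of $U$.

Let $\rho$ be the diameter of $\Delta_P$. The simplex $\Sigma$ contains a ball of radius $1/(2n)$, and the character lattice of $T$ has determinant $1/\det\Gamma$. By (H4), (4) and the monotonicity of mixed volumes,
$$\deg Y\ge(2n)^{-n}\rho\det\Gamma. \tag{8}$$

For a large integer $q$, put
$$a'=v_1+qv_2+\dots+q^{t-1}v_t,\qquad p_q(u)=P(u,u^q,\dots,u^{q^{t-1}}).$$
For $b\in\mathbb Z^n\setminus\Gamma$, the product $\langle b,a'\rangle$ is a nonzero polynomial in $q$. So $\lambda(a')\ge\lambda$ when $q$ is large. For large $q$ the polynomial $p_q$ is also primitive, and it has at most $\rho|\pi_Ua'|$ nonzero roots, counted with multiplicity.

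Let $\beta$ be a non-torsion root of $p_q$. Then $\beta^{a'}\in W$.

Suppose first that a nonempty proper subsum of some $G_\sigma$ vanishes at $\beta^{a'}$. By (E1), this point lies on a variety of type $(k+1,D^k,nD^kH)$. Theorem 1(i) gives $\lambda^k\le\lambda(a')^k\preceq H\log^3H$, which is the first alternative.

Assume now that this never happens. We use Lenstra's gap argument [Le]. Let $g>0$ be the gap between two consecutive values of $\langle\nu,a'\rangle$, as $\nu$ runs over the exponent vectors of $G_\sigma$. Splitting the equation $G_\sigma(\beta^{a'})=0$ at this gap gives
$$0\ne\gamma:=f_1(1/\beta)=-\beta^gf_2(\beta),$$
where $f_1,f_2\in\mathbb Z[u]$ have length at most $\|G_\sigma\|_1$. So $|\gamma|_v\le C_v\min(1,|\beta|_v)^g$ at every place $v$, with $C_v=\|G_\sigma\|_1$ at archimedean places and $C_v=1$ elsewhere. The product formula gives
$$g\operatorname{ht}(\beta)\le\log\|G_\sigma\|_1.$$

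Since $G_\sigma$ has at most $(2D^k)^n$ terms, each difference $\nu-\nu'$ satisfies $|\langle\nu-\nu',a'\rangle|\operatorname{ht}(\beta)\preceq H$. Choose a basis of $U$ among these differences. Its vectors have length at most $2D^k$ and its Gram determinant is at least 1. So the vectors of the dual basis have length at most $(2D^k)^n$, and therefore
$$|\pi_Ua'|\operatorname{ht}(\beta)\preceq H.$$

Summing over the nonzero roots of $p_q$ gives $m(p_q)=\sum_\beta\operatorname{ht}(\beta)\preceq\rho H$. By Lawton's theorem, $m(P)\preceq\rho H$. Together with (8), this is the second alternative. ∎

### 5.3 A saving over Bézout's theorem

**Lemma 8.** *Let $C$ be a closed irreducible complex curve in $\mathbb G_m^n$, tangent to a vector field $\partial=\sum f_l\,x_l\,\partial/\partial x_l$. Suppose the polynomials $f_l$ have degree at most $e$ and do not all vanish on $C$. Let $x^b$ and $x^{b'}$ be multiplicatively independent modulo constants on $C$. Then*
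$$\#\{x\in C:x^b=x^{b'}=1\}\le4\,(ne\,|b|\,|b'|)^{1/3}\deg C.$$

*Proof.* On the smooth complete model of $C$, let $\mathcal S$ be the set of zeros and poles of the coordinates. Its complement is the normalization of $C$. Let $\omega$ be the rational differential with $\omega(\partial)=1$, so that $dx_l/x_l=f_l\,\omega$.

By Seidenberg's theorem, $\partial$ is regular outside $\mathcal S$. Hence $\operatorname{ord}_z\omega\le0$ for $z\notin\mathcal S$.

At $z\in\mathcal S$, some $dx_l/x_l$ has a simple pole. For this $l$,
$$1+\operatorname{ord}_z\omega=-\operatorname{ord}_zf_l\le e\max(0,-\operatorname{ord}_zx_1,\dots,-\operatorname{ord}_zx_n).$$
Summing over all points gives $\chi=2g-2+\#\mathcal S\le e\deg C$.

The function $x^b$ has degree at most $\sqrt n\,|b|\deg C$, and similarly for $x^{b'}$. The Corvaja–Zannier theorem now gives the result. ∎

**Proposition 9.** *If $Y\ne W$, then $\lambda^{k-2/3}\deg Y\preceq\det\Gamma$.*

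*Proof.* Take a basis $b_1,\dots,b_r$ of $\Gamma$ as in (L3), and apply the cutting procedure to $W$. Since $Y\neq W$, some index is active. Let $Z$ be the variety reached just before the last active cut, and let $J$ be the set of the earlier active indices. Then
$$Y\subset Z,\qquad\dim Z=t,\qquad\#J=r-k,\qquad\deg Z\preceq\prod_{j\in J}|b_j|.$$

*Step 1: the functions $x^{b_j}-1$, for $j\in J$, are algebraically independent on $W$.* Given a nontrivial polynomial relation, divide it by the highest possible power of the first function used for cutting. Then restrict to the next variety. This gives a nontrivial relation among the remaining functions. Repeating, we find a nonzero constant vanishing on $Z$, which is absurd.

Renumber the coordinates so that $x_1,\dots,x_w$ are algebraically independent on $W$. Put $G_i=G_{\{1,\dots,w,w+i\}}$ for $1\le i\le k$, and write $\nabla G=(x_l\,\partial G/\partial x_l)_l$. At a general point of $W$, the $\nabla G_i$ span the conormal space in logarithmic coordinates. By Step 1, the $r$ vectors
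$$\nabla G_1,\dots,\nabla G_k,\qquad b_j\quad(j\in J) \tag{9}$$
are independent there. So some $r\times r$ minor $\Phi\in\mathbb Z[x]$ of (9) does not vanish identically on $W$. Its degree is at most $kD^k$.

*Step 2: the case where $\Phi$ vanishes on $Y$.* Then $Y$ lies in a component $V$ of $W\cap\{\Phi=0\}$, of codimension $k+1$ and degree at most $kD^{2k}$. The cutting procedure for $V$ has $k$ inactive indices, and every $|b_i|\geq\lambda$. By Bézout's theorem,
$$\deg Y\preceq\lambda^{-k}\prod_{i=1}^r|b_i|\preceq\lambda^{-k}\det\Gamma,$$
which is more than we need.

*Step 3: the case where $\Phi$ does not vanish on $Y$.* Then $\Phi$ vanishes identically on no geometric component $Z^0$ of $Z$.

Every $Z^0$ meets $Y\subset T$. So if $b\in\Gamma$ and $x^b$ is constant on one $Z^0$, then $x^b=1$ on all of $Z$. By (M), these $b$ form a lattice of rank at most $r-2$. It contains the $b_j$ with $j\in J$. Hence there are two indices $i,i'\notin J$ such that $x^{b_i}$ and $x^{b_{i'}}$ are multiplicatively independent modulo constants on every $Z^0$.

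Intersect $Z^0$ with $t-1$ very general complex affine hyperplanes $\ell_1=\dots=\ell_{t-1}=0$. By Bertini's theorem we obtain an irreducible curve $C$ of degree $\deg Z^0$ with the following properties.

- The $n-1$ vectors consisting of (9) and $\nabla\ell_1,\dots,\nabla\ell_{t-1}$ are independent at a general point of $C$.
- The functions $x^{b_i}$ and $x^{b_{i'}}$ remain multiplicatively independent modulo constants on $C$. This excludes only countably many proper closed sets of choices.
- The number of points of $Y$ on $C$ is at least the sum of the degrees of the geometric components of $Y$ contained in $Z^0$.

The signed maximal minors $f_1,\dots,f_n$ of these $n-1$ vectors have degree at most $kD^k+n$. They define a vector field $\sum f_l\,x_l\,\partial/\partial x_l$ that is tangent to $C$ and not identically zero on it. Both $x^{b_i}$ and $x^{b_{i'}}$ equal 1 on $Y$. Applying Lemma 8 and summing over the $Z^0$, we get
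$$\deg Y\preceq(|b_i|\,|b_{i'}|)^{1/3}\prod_{j\in J}|b_j|\le\lambda^{-4/3-(k-2)}\prod_{j=1}^r|b_j|\preceq\lambda^{-(k-2/3)}\det\Gamma.\qquad∎$$

### 5.4 End of the proof

Suppose $Y\ne W$. The first alternative of Proposition 7 implies Theorem 2. In the second, Proposition 9 gives $\lambda^{k-2/3}m(P)\preceq H$, and Theorem 2 follows from (7).

Suppose $Y=W$, so that $r=k-1$. A geometric component $W^0$ is then a hypersurface in $T$. If the irreducible set $\overline{W^0W^0}$ had the same dimension as $W^0$, all the translates $xW^0$ with $x\in W^0$ would coincide. Then $W^0$ would be a coset, which is excluded.

So $T$ is the closure of the image of $W^0\times W^0$ under a map given by quadrics. This gives $\deg T\le4^nD^{2k}$. By [AAS, Lemme 2.2], $\det\Gamma\le2^n\deg T$. By (L1),
$$\lambda^{k-1}\le n^{n/2}\,8^nD^{2k}.$$
Hence $\lambda^k\preceq1$, and Theorem 2 holds in this case too. ∎

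## 6. Proof of Theorem 1(ii)

We may assume $\lambda>4kB$. In particular $H<\lambda^{k-1}$.

Suppose first that the geometric components of $W$ are not cosets. Theorem 2 gives $\lambda^{1/3}\preceq\log^3\lambda$, so $B<\lambda\preceq1$. Thus $500n\log B\le cn^3\log(nD)$, and (ii) follows from (i).

Suppose now that $\alpha S$ is a geometric component of $W$, for a subtorus $S$. Since $T_a\not\subset W$, the torus $T=ST_a$ has dimension $\dim W+1$. So we may take $(T,W)$ as our maximal pair.

Let $z$ be a character of $T$ identifying $T/S$ with $\mathbb G_m$. Then $z(\alpha)$ is a power of $\xi$ with nonzero exponent. Up to a monomial factor, $P$ is the minimal polynomial of $z(\alpha)$ evaluated at $z$. The degree of $z(\alpha)$ is the number of geometric components of $W$, which is at most $D^k$. Hence $m(P)\ge1/L(k\log D)$, and (6) proves (ii). ∎

## 7. Proof of Theorem 3

It suffices to treat $n=k$. For larger $n$, add variables that do not occur in the equations, and append rapidly increasing entries to $a$. This does not change $\lambda(a)$.

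**(a)** We extend Schinzel's example $x_1=2$, $x_2=2^q$. Let $q\ge2$ be coprime to $D$, and put
$$F_i=x_i^D-2^{q^{i-1}}x_{i+1}\quad(i<k),\qquad F_k=x_k^D-2^{q^{k-1}}.$$
The zero set is finite, and we may take $h=q^{k-1}$. Define $\theta_{k+1}=0$ and $D\theta_i-\theta_{i+1}=q^{i-1}$. Then $\xi^a$ is a zero, where $\xi=2^{1/D^k}$ and $a=D^k(\theta_1,\dots,\theta_k)\in\mathbb Z^k$.

Let $b\in\mathbb Z^k\setminus\{0\}$ be orthogonal to $a$. Write $b_i=Dz_i-z_{i-1}$, with $z_0=0$ and $z_i\in\mathbb Z[1/D]$. Orthogonality becomes
$$\sum_{i=1}^k z_iq^{i-1}=0.$$
Suppose some $z_i$ is not integral at a prime $p\mid D$. Then $|z_i|_p<|z_{i+1}|_p<\dots<|z_k|_p$. So the last term of the sum is strictly the largest $p$-adically, which is impossible.

Thus all the $z_i$ are integers. The first nonzero one is divisible by $q$, so the corresponding $b_i$ is a nonzero multiple of $Dq$. Hence $\lambda(a)\ge Dq=Dh^{1/(k-1)}$.

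**(b)** Put $e=\lfloor\sqrt d\rfloor$, $D=9e$ and $a=(1,N)$.

For $N=e$, the numbers $\xi^{i+Nj}$ with $0\le i,j<e$ are linearly independent over $\mathbb Q$. So some maximal minor of the matrix of their conjugates is nonzero. As a function of $N$, this minor has the form $\sum c_l\gamma_l^N$ with all $\gamma_l\ne0$. It is therefore nonzero for arbitrarily large $N$. For such $N$, no nonzero rational polynomial of degree less than $e$ vanishes at $\xi^a$.

The vanishing at $\xi^a$ of a polynomial of degree at most $D$ is one linear equation in $M=\binom{D+2}2$ unknowns. Its coefficients lie in a field of degree $d$ and have projective height $DN\operatorname{ht}(\xi)$. The Bombieri–Vaaler form of Siegel's lemma [BG, §2.9] gives $M-d$ linearly independent integer solutions with
$$\prod\|F_i\|_\infty\le\Big(\sqrt M\exp\big(DN\operatorname{ht}(\xi)\big)\Big)^d.$$
Discard the $d$ largest. The remaining $M-2d$ polynomials satisfy
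$$\log\|F_i\|_1\le h:=DN\operatorname{ht}(\xi)+2\log M.$$

The point $\xi^a$ is isolated in their zero set. Otherwise they would have a common rational factor vanishing at $\xi^a$, necessarily of degree at least $e$. But among polynomials of degree at most $D$, the multiples of such a factor have codimension at least
$$M-\binom{D-e+2}2>e(D-e)=8e^2>2d.$$

Finally, for large $N$,
$$DH\le81Nm(\xi)+D(2\log M+n)\le82Nm(\xi).$$
Since $\lambda(a)>N$, the claim follows. ∎
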